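\documentclass[11pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}\def\N{\mathbb{N}}\def\Z{\mathbb{Z}}
\def\Bcal{\mathcal{B}}\def\Gcal{\mathcal{G}}\def\Hcal{\mathcal{H}}
\def\Ncal{\mathcal{N}}\def\Pcal{\mathcal{P}}\def\Wcal{\mathcal{W}}
\def\en{\epsilon_n}

\title{\bf Optimal Bayesian intensity estimation\\ with mixing Gaussian covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Poisson point pattern is observed on a window of volume $n$, and its intensity is an unknown function of a $d$-variate stationary Gaussian field. We prove that Gaussian priors with a Lipschitz link give posterior contraction in $L^1$ at the minimax rate $n^{-\beta/(2\beta+d)}$ as soon as the covariance of the field tends to zero at infinity, however slowly. This holds for every smoothness $\beta>0$ and for windows of any shape. A hierarchical prior attains the same rate adaptively, with no logarithmic loss. Earlier results for Gaussian priors needed short-range dependence and at least $\beta>1+d/2$. We also show that mixing cannot be weakened to ergodicity, under which no rate can be guaranteed. The main tool is a reverse hypercontractive inequality that bounds the occupation measure of the field from below.
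\end{abstract}

\tableofcontents

\section{Introduction}

Point patterns in ecology, geology and epidemiology are often recorded together with maps of explanatory variables, and one wants to know how these variables govern the abundance of points \cite{BCST12,G08}. A standard model takes the pattern to be Poisson on a window $\Wcal_n\subset\R^D$, with intensity
\begin{equation}\label{Eq:Model}
 \lambda(x)=\rho(Z(x)),\qquad x\in\Wcal_n,
\end{equation}
where $Z$ is an observed stationary random field with $d$ components and $\rho$ is unknown. Only one realisation is available, so information on $\rho(z)$ must come from the many places where $Z$ is close to $z$.

We ask how much dependence $Z$ may have before this mechanism fails. For Gaussian fields, we find that any decay of correlations allows Bayesian procedures to achieve the rate they would have with independent covariates, whereas ergodicity alone guarantees no rate.

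\subsection{Related literature}

Guan \cite{G08} proved consistency of a kernel estimator of $\rho$ on growing windows. Posterior contraction rates were first obtained by Giordano, Kirichenko and Rousseau \cite{GKR}. Their main result \cite[Theorem 3.12]{GKR} gives the $L^1$-rate $n^{-\beta/(2\beta+d)}$ for a truncated Gaussian wavelet prior. It assumes independent Gaussian covariates with integrable covariances, regularly shaped windows, a Lipschitz link whose derivative has a left tail of polynomial order $a_\eta>0$, and $\beta>1+d(1+a_\eta/2)$. They also obtain adaptive rates up to logarithms, either in a covariate-dependent loss or, with P\'olya trees, for $\beta\le1$. They suggest that the bound on $\beta$ is an artefact, and raise the problem of treating other Gaussian priors.

The closest later work is by Dolmeta and Giordano \cite{DG25,DG26}. They allow arbitrary smooth links, and use rescaled Gaussian priors with reproducing kernel Hilbert space (RKHS) $H^\beta$ and $C^1$ sample paths, which forces $\beta>1+d/2$. The paper \cite{DG26} also treats Besov--Laplace priors and non-Gaussian covariates. It assumes that spatial averages of Lipschitz functions of $Z$ are sub-Gaussian on the scale $n^{-1/2}$. These results are not adaptive.

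The analyses of Gaussian priors in \cite{GKR,DG25,DG26} compare a spatial average of $|\rho-\rho_0|$ with its mean through a two-sided concentration inequality. This is where the derivative of $\rho$ enters, and it is also what excludes long-range dependence. If the covariance decays like $|x|^{-\theta}$ with $\theta<D$, averages over a cube fluctuate on the scale $n^{-\theta/(2D)}$, which exceeds the target rate when $\theta$ is small.

We use lower bounds only. The idea that these can replace concentration is due to Mendelson \cite{M15}, and was applied to dependent data by Ziemann and Tu \cite{ZT22}. Our lower bound is modelled on Borell's reverse hypercontractivity \cite{B82} and on the decoupling inequalities of Klein, Landau and Shucker \cite{KLS82} and Chen, Dafnis and Paouris \cite{CDP15}. It is proved by the heat flow method described in \cite{L14}.

\subsection{Our contributions}

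\begin{itemize}
\item The main result, Theorem \ref{Theo:Main}, gives the rate $n^{-\beta/(2\beta+d)}$ for every $\beta>0$, every mixing Gaussian covariate field and every sequence of windows. It covers Mat\'ern and wavelet priors without rescaling, and all Lipschitz links. For $\beta>d/2$ it covers all links. Theorem \ref{Theo:Adapt} attains the same rate without knowledge of $\beta$.
\item Both are derived from Theorem \ref{Theo:Gen}, which applies to general priors. The probabilistic input is Proposition \ref{Prop:Neg}, a bound on negative moments of spatial averages that involves neither a mixing rate nor any smoothness of the integrand.
\item Section \ref{Sec:Limits} shows that the rate is minimax, and disproves two natural strengthenings of the main result. It fails for ergodic Gaussian fields, whatever the prior and whatever the rate. It also fails for the exponential link when $\beta<(\sqrt5-1)d/4$, and this threshold is sharp for $d\le3$.
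\end{itemize}

Section \ref{Sec:Model} sets up the problem, Section \ref{Sec:Rates} states the results and Section \ref{Sec:Summary} lists what remains open. The proofs are in the Supplementary Material.

\section{The model and the posterior distribution}\label{Sec:Model}

\subsection{Preliminaries and notation}

We write $|A|$ for Lebesgue measure, $\gamma$ for the law $N(0,I_d)$ and $\phi$ for the standard normal distribution function, and we set $\Phi(y):=(\phi(y_1),\dots,\phi(y_d))$. The spaces $L^p$, the H\"older spaces $C^\beta$ and the Sobolev spaces $H^s$ are over $[0,1]^d$. Matrix norms are operator norms, and $\Ncal$ denotes covering numbers. Constants written $C$ or hidden in $\lesssim$ do not depend on $n$.

A dyadic cube of level $j$ is a half-open cube of side $2^{-j}$ in the standard dyadic partition of $[0,1)^d$. Let $\Pcal_{m,k}$ be the set of functions that are polynomials of degree at most $k$ on each element of some partition of $[0,1)^d$ into at most $m$ dyadic cubes, possibly of different levels. Two such partitions have a common refinement made of their own cubes, so $\Pcal_{m,k}-\Pcal_{m,k}\subseteq\Pcal_{2m,k}$. By the theorems of Birman and Solomjak \cite{BS67}, if $k\ge s>d/2$, then for all $m\ge1$ and $\epsilon>0$,
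\begin{equation}\label{Eq:BS}
 \inf_{P\in\Pcal_{m,k}}\|f-P\|_\infty\lesssim m^{-s/d}\|f\|_{H^s},\qquad
 \log\Ncal(\epsilon;\{\|f\|_{H^s}\le1\},\|\cdot\|_\infty)\lesssim\epsilon^{-d/s}.
\end{equation}

\subsection{The observation model}

\begin{condition}\label{Cond:Mix}
The covariate is $Z(x)=\Phi(Y(x))$, where $(Y(x),\,x\in\R^D)$ is a jointly measurable stationary Gaussian field with $Y(x)\sim\gamma$. Its covariance $K(x):=E[Y(x)Y(0)^T]$ satisfies
\[
 v_\delta:=|\{x:\|K(x)\|>\delta\}|<\infty\qquad\text{for every }\delta>0.
\]
\end{condition}

Each $Z(x)$ is then uniform on $[0,1]^d$. For continuous $K$ the condition says that $K(x)\to0$ as $|x|\to\infty$, which is the classical criterion for a Gaussian field to be mixing. It holds for integrable covariances, and also for $K(x)=I_d/\log(e+|x|^2)$. The components of $Y$ may be correlated at non-zero lags.

The windows $\Wcal_n$ are arbitrary measurable sets with $|\Wcal_n|=n$. The data $D^{(n)}$ consist of $Z$ on $\Wcal_n$ and of a point process $N$ which, given $Z$, is Poisson with intensity \eqref{Eq:Model}. Their law is $P^{(n)}_\rho$, with expectation $E_\rho^{(n)}$. The \emph{occupation measure} of the covariates is
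\[
 \mu_n(A):=n^{-1}|\{x\in\Wcal_n:Z(x)\in A\}|,\qquad A\subseteq[0,1]^d.
\]
It may be singular with respect to Lebesgue measure.

\subsection{Priors and posteriors}

A \emph{link} is a $C^1$ function $\eta:\R\to(0,\infty)$ with $\eta'>0$. We put $\rho_w:=\eta\circ w$ and give $w$ a Borel prior $\Pi=\Pi_n$ on $C([0,1]^d)$. The posterior is $d\Pi(w|D^{(n)})\propto L_n(\rho_w)d\Pi(w)$, where
\[
 L_n(\rho):=\exp\Big\{\int_{\Wcal_n}\log\rho(Z(x))\,dN(x)-n\int\rho\,d\mu_n\Big\}.
\]
The true intensity is $\rho_0=\rho_{w_0}$, with $w_0\in C([0,1]^d)$. We say that the posterior \emph{contracts at rate $\en$} in a loss $\Delta$ if, for all sufficiently large $M$,
\[
 E^{(n)}_{\rho_0}\big[\Pi\big(w:\Delta(\rho_w,\rho_0)>M\en\,\big|\,D^{(n)}\big)\big]\to0 .
\]
Besides the $L^1$-distance, we use the truncated losses $\Delta_p(\rho,\rho_0):=\||\rho-\rho_0|\wedge1\|_{L^p}$.

\section{Posterior contraction rates under mixing}\label{Sec:Rates}

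\subsection{A general contraction theorem}

Testing arguments control the error in $L^2(\mu_n)$. To pass to Lebesgue measure, we need to know that $\mu_n$ is not too small on any relevant set. The following inequality provides this.

\begin{proposition}\label{Prop:Neg}
Assume Condition \ref{Cond:Mix}. Let $r\ge1$ and $0<\delta<1/(r+1)$, and set $q:=1-(r+1)\delta$ and $V:=1+v_\delta/\delta$. Then, for all $n$ and all measurable $f:\R^d\to[0,1]$,
\[
 E\Big[\Big(V+\int_{\Wcal_n}f(Y(x))dx\Big)^{-r}\Big]\le\Big(V+n\Big(\int f^qd\gamma\Big)^{1/q}\Big)^{-r}.
\]
\end{proposition}

The relation between $q$, $r$ and $\delta$ is the one in Borell's inequality \cite{B82}. Since $\delta$ can be arbitrarily small, $q$ can be arbitrarily close to one for every $r$. The speed of mixing affects only the additive constant $V$.

\begin{theorem}\label{Theo:Gen}
Assume Condition \ref{Cond:Mix}, and let $\en\to0$ with $n\en^2\to\infty$. There is a constant $C_0>0$, depending only on $\eta$ and $\|w_0\|_\infty$, for which the following holds. Suppose that, for some $C_1,C_2>0$ and some Borel sets $\Bcal_n$,
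\begin{equation}\label{Eq:Prior}
\begin{gathered}
 \Pi(\|w-w_0\|_\infty\le\en)\ge e^{-C_1n\en^2},\qquad \Pi(\Bcal_n^c)\le e^{-(C_0+C_1)n\en^2},\\
 \log\Ncal(\en;\Bcal_n,\|\cdot\|_\infty)\le C_2n\en^2.
\end{gathered}
\end{equation}
\begin{enumerate}
\item[(i)] Suppose also that, for some $k\in\N$, $\kappa\in(0,1)$, $C_3>0$ and $m_n\le n^{1-\kappa}\en$, every $w\in\Bcal_n$ is within $C_3\en$ in supremum norm of an element of $\Pcal_{m_n,k}$. Then the posterior contracts at rate $\en$ in $\Delta_1$.
\item[(ii)] If instead $\int\|K(x)\|dx<\infty$, then \eqref{Eq:Prior} alone gives contraction at rate $\en$ in $\Delta_2$.
\end{enumerate}
If the functions $\rho_w$, $w\in\Bcal_n$, are bounded uniformly in $n$, the truncation can be removed.
\end{theorem}

The conditions \eqref{Eq:Prior} are the usual ones \cite[Chapter 8]{GvdV17}. The extra requirement in (i) is mild: for polynomial rates, it allows many more pieces than the effective dimension $n\en^2$.

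\subsection{Gaussian process priors}

In the rest of this section, $\beta>0$ and $\en:=n^{-\beta/(2\beta+d)}$.

\begin{condition}\label{Cond:GP}
The prior $\Pi_n$ is a centred Gaussian measure whose RKHS $\Hcal_n$ satisfies $\|f\|_{H^{\beta+d/2}}\lesssim\|f\|_{\Hcal_n}$ for all $f\in\Hcal_n$. There are $w_{0,n}\in\Hcal_n$ with $\|w_0-w_{0,n}\|_\infty\lesssim\en$ and $\|w_{0,n}\|^2_{\Hcal_n}\lesssim n\en^2$.
\end{condition}

\begin{example}[Wavelet and Mat\'ern priors]\label{Ex:GP}
Let $(\psi_{lk})$ be a boundary-corrected wavelet basis of $L^2$ of regularity $S>\beta+d/2$, with $O(2^{ld})$ functions at level $l\ge1$ \cite[Section 4.3]{GN16}. Let the $g_{lk}$ be independent standard normal variables, and consider
\begin{equation}\label{Eq:Wav}
 W=\sum_{l\le L}\sum_k2^{-l(\beta+d/2)}g_{lk}\psi_{lk},\qquad n^{1/(2\beta+d)}\lesssim 2^L\le\infty.
\end{equation}
If $w_0\in C^\beta$, then $|\langle w_0,\psi_{lk}\rangle|\lesssim2^{-l(\beta+d/2)}$. Its projection onto the levels $2^l\lesssim n^{1/(2\beta+d)}$ therefore verifies Condition \ref{Cond:GP}. The same projection works for every Gaussian prior with RKHS $H^{\beta+d/2}$, such as the Mat\'ern process of regularity $\beta$.
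\end{example}

\begin{theorem}\label{Theo:Main}
Let $\beta>0$, and assume Conditions \ref{Cond:Mix} and \ref{Cond:GP}. Then, for every link, the posterior contracts at rate $\en$ in $\Delta_1$. Moreover, for all sufficiently large $M$,
\[
 E^{(n)}_{\rho_0}\Big[\Pi\Big(w:\|\rho_w-\rho_0\|_{L^1}>Mn^{-\beta/(2\beta+d)}\,\Big|\,D^{(n)}\Big)\Big]\to0
\]
in each of the following cases:
\begin{enumerate}
\item[(a)] $\sqrt\eta$ is Lipschitz on $[0,\infty)$, and $\beta>0$ is arbitrary;
\item[(b)] $\eta$ is arbitrary, and $\beta>d/2$;
\item[(c)] $\eta=\exp$, $d\le3$ and $\beta>(\sqrt5-1)d/4$.
\end{enumerate}
\end{theorem}

Case (a) includes every Lipschitz link, since $\eta\ge\eta(0)>0$ on $[0,\infty)$. Applied to \eqref{Eq:Wav}, it extends \cite[Theorem 3.12]{GKR} by removing the lower bound on $\beta$, the assumption $\rho_0\in H^\beta$, the conditions on the tail and regularity of $\eta'$ and the shape condition on the windows. It also replaces integrability of the covariance by mixing.

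\begin{remark}[Rescaled priors]\label{Rem:Resc}
Let $\beta>d/2$, let $W$ be a centred Gaussian process with RKHS $H^\beta$, and let $w_0\in H^\beta$. Theorem \ref{Theo:Gen} also gives the $L^1$-rate $\en$, for every link, when $\Pi$ is the law of $W/(\sqrt n\en)$; see Section \ref{Sec:Sieve}. Thus, for Gaussian covariates, the rescaled Gaussian priors of \cite{DG25,DG26} need neither $C^1$ paths nor short-range dependence.
\end{remark}

\subsection{Adaptation to unknown smoothness}

Consider the hierarchical prior
\begin{equation}\label{Eq:Hier}
 \Pi(L=l)\propto e^{-2^{ld}},\quad l\in\N,\qquad W=\sum_{l\le L}n^{-l/(2L)}\sum_kg_{lk}\psi_{lk}.
\end{equation}
It mixes the priors \eqref{Eq:Wav} over their regularity, with weights of the type used in \cite{LvdV07}.

\begin{theorem}\label{Theo:Adapt}
Assume Condition \ref{Cond:Mix}, and let $w_0\in C^\beta$ for some $0<\beta<S-d/2$. Then all the conclusions of Theorem \ref{Theo:Main} hold for the prior \eqref{Eq:Hier}.
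\end{theorem}

\subsection{Optimality and limits of the assumptions}\label{Sec:Limits}

The rate cannot be improved for any covariate field. This is a standard application of Assouad's lemma.

\begin{proposition}\label{Prop:Lower}
If each $Z(x)$ is uniform on $[0,1]^d$, then $\inf_{\hat\rho}\sup_\rho E^{(n)}_\rho\|\hat\rho-\rho\|_{L^1}\gtrsim\en$, where the supremum is over all $\rho\ge1$ with $\|\rho-1\|_{C^\beta}\le1$.
\end{proposition}

One might hope that Theorem \ref{Theo:Main} holds for all ergodic Gaussian fields, or for all links and all $\beta>0$. Both statements are false. In the next two results, $\Wcal_n=[-n^{1/D}/2,n^{1/D}/2]^D$.

\begin{theorem}\label{Theo:Erg}
For every positive sequence $r_n\to0$ there is a stationary ergodic Gaussian field $Y$, with smooth paths and independent standardised components, that has the following property when $Z=\Phi(Y)$. For every sequence of priors on $\rho$, there is $\rho_0\in C^\infty$ with $1\le\rho_0\le2$ and
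\[
 \limsup_{n\to\infty}E^{(n)}_{\rho_0}\big[\Pi\big(\|\rho-\rho_0\|_{L^1}>r_n\,\big|\,D^{(n)}\big)\big]\ge1/2.
\]
The same holds for every sequence of possibly randomised estimators.
\end{theorem}

\begin{proposition}\label{Prop:Exp}
Let $d\ge1$, $0<\beta<(\sqrt5-1)d/4$, $\eta=\exp$, $w_0\equiv1$ and $K(x)=e^{-|x|^2}I_d$. There are priors satisfying Condition \ref{Cond:GP} for which $\|\rho_w-\rho_0\|_{L^1}\to\infty$ in posterior probability.
\end{proposition}

\section{Summary and outlook}\label{Sec:Summary}

For mixing Gaussian covariates, the minimax $L^1$-rate is attained, adaptively, at every smoothness level and with no assumption on the speed of mixing. Several questions remain open.
\begin{itemize}
\item The priors in Proposition \ref{Prop:Exp} are artificial. For the Mat\'ern prior with exponential link, outside cases (b) and (c), we prove the rate only in the truncated loss.
\item For $d\ge4$, we do not know the threshold for the exponential link under Condition \ref{Cond:GP}. It lies between $(\sqrt5-1)d/4$ and $d/2$.
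\item We do not claim that mixing is necessary for a given field, and we do not treat the non-Gaussian covariates considered in \cite{GKR,DG26}.
\end{itemize}

\appendix
\section*{Supplementary Material}
\addcontentsline{toc}{section}{Supplementary Material}

\section{Lower bounds for the occupation measure}

Condition \ref{Cond:Mix} is assumed throughout this section.

\subsection{Proof of Proposition \ref{Prop:Neg}}

We start from an interpolation identity. Let $u(t,y)$ be bounded and smooth on $[0,1]\times\R^d$, with bounded derivatives. Write $u_x:=u(t,\sqrt tY(x))$, and use the same subscript for derivatives of $u$ evaluated at this point. Let $F_t:=\int_{\Wcal_n}u_x\,dx$, and let $G$ be $C^2$ on a compact interval containing the range of $F_t$. Then, for $0<t<1$,
\begin{equation}\label{Eq:Interp}
 \frac d{dt}E\,G(F_t)=E\Big[G'(F_t)\int_{\Wcal_n}(\partial_tu+\tfrac12\Delta u)_x\,dx+\tfrac12G''(F_t)I_t\Big],
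\end{equation}
where $I_t:=\iint_{\Wcal_n^2}(\nabla u)_y^TK(y-x)(\nabla u)_x\,dx\,dy$.

Indeed, differentiation gives the term in $\partial_tu$, plus $(2\sqrt t)^{-1}\int E[G'(F_t)\,Y(x)\cdot(\nabla u)_x]dx$. For fixed $x$, write $Y(y)=K(y-x)Y(x)+R_x(y)$, where the field $R_x$ is independent of $Y(x)$. Gaussian integration by parts in $Y(x)$, conditionally on $R_x$, gives
\[
 E[G'(F_t)\,Y(x)\cdot(\nabla u)_x]=\sqrt t\,E\Big[G'(F_t)(\Delta u)_x+G''(F_t)\int_{\Wcal_n}(\nabla u)_y^TK(y-x)(\nabla u)_x\,dy\Big].
\]
This proves \eqref{Eq:Interp}.

Both sides of the claimed inequality are continuous under $L^1(\gamma)$-convergence of $f$. We may therefore assume that $f$ is smooth, with bounded derivatives and $\inf f>0$. Take
\[
 u(t,y):=\Big(\int f^q(y+\sqrt{1-t}\,y')\,d\gamma(y')\Big)^{1/q}\in(0,1],\qquad G(F):=(V+F)^{-r}.
\]
Put $b:=|\nabla u|/u$. Since $u^q$ solves the backward heat equation,
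\[
 \partial_tu+\tfrac12\Delta u=\tfrac12(1-q)ub^2.
\]
Next, we use $b_xb_y\le(b_x^2+b_y^2)/2$, the symmetry $\|K(-x)\|=\|K(x)\|$, and the bounds $u\le1$ and $\|K\|\le1$. They give
\[
 I_t\le\int_{\Wcal_n}u_xb_x^2\int_{\Wcal_n}u_y\|K(y-x)\|\,dy\,dx\le(\delta F_t+v_\delta)\int_{\Wcal_n}u_xb_x^2\,dx.
\]
As $\delta F_t+v_\delta\le\delta(V+F_t)$, the identity \eqref{Eq:Interp} yields
\[
 \frac d{dt}E\,G(F_t)\le\frac r2\big[(r+1)\delta-(1-q)\big]\,E\Big[(V+F_t)^{-r-1}\int_{\Wcal_n}u_xb_x^2\,dx\Big]=0.
\]
Hence $E\,G(F_1)\le G(F_0)$, which is the claim.\qed

\subsection{Polynomially many sets}

Fix $r\ge1$ and $\tau>0$. Apply Proposition \ref{Prop:Neg} with $q=1/(1+\tau)$ and $f=1_A\circ\Phi$, and then Markov's inequality. With $V=V(r,\tau)$, every Borel set $A\subseteq[0,1]^d$ satisfies
\begin{equation}\label{Eq:Tail}
 \Pr(\mu_n(A)\le t|A|)\le(2t|A|^{-\tau})^r\qquad\text{whenever }nt|A|\ge V.
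\end{equation}

\begin{lemma}\label{Lem:Poly}
Let $\zeta>0$, and let $\mathcal A_n$ be a deterministic family of at most $n^C$ Borel sets. With probability tending to one, $\mu_n(A)\ge n^{-\zeta}|A|$ for all $A\in\mathcal A_n$ with $|A|\ge n^{-1+2\zeta}$.
\end{lemma}

\begin{proof}
Take $t=n^{-\zeta}$ and $\tau=\zeta/2$ in \eqref{Eq:Tail}. For large $n$, each such set fails with probability at most $(2n^{-\zeta/2})^r$. Choose $r>2C/\zeta$ and use a union bound.
\end{proof}

\subsection{Dyadic cubes without loss}

The factor $n^{-\zeta}$ would spoil the exact rate. For cubes, it can be removed on average. Let $h_j$ be the histogram of $\mu_n$ at level $j$, equal to $\mu_n(Q)/|Q|$ on each dyadic cube $Q$ of that level.

\begin{proposition}\label{Prop:Hist}
Let $\kappa\in(0,1)$, and let $J$ be the largest integer with $2^{Jd}\le n^{1-\kappa}$. Then $\int h_J^{-1}dz\le3$ with probability tending to one.
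\end{proposition}

\begin{proof}
\emph{Step 1: second moments.} We show that, for $0\le j\le J$,
\begin{equation}\label{Eq:Second}
 E\|h_J-h_j\|_{L^2}^2\lesssim2^{-j/4}+n^{-\kappa},\qquad\text{and}\qquad E\|h_J-1\|_{L^2}^2\to0.
\end{equation}
Let $\pi_j(x)$ be $2^{jd}$ times the probability that $Z(x)$ and $Z(0)$ lie in the same cube of level $j$. Since $h_j$ is an orthogonal projection of $h_J$,
\begin{equation}\label{Eq:Pi}
 E\|h_J-h_j\|_{L^2}^2=E\|h_J\|_{L^2}^2-E\|h_j\|_{L^2}^2=n^{-2}\iint_{\Wcal_n^2}(\pi_J-\pi_j)(x-y)\,dx\,dy.
\end{equation}
The pairs with $\|K(x-y)\|>1/100$ contribute at most $v_{1/100}2^{Jd}/n\lesssim n^{-\kappa}$.

Now let $\|K(x)\|\le1/100$. The covariance $\Sigma$ of $(Y(x),Y(0))$ then satisfies $\|\Sigma-I\|\le1/100$. The density of this vector with respect to $\gamma\otimes\gamma$ is
\[
 \ell(\xi)=(\det\Sigma)^{-1/2}e^{-\xi^T(\Sigma^{-1}-I)\xi/2},\qquad\text{so that}\qquad|\nabla\ell(\xi)|\le Ce^{|\xi|^2/50},
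\]
with $C$ depending only on $d$. Let $U\sim\gamma$. Given $U$, draw $U_j$ from $\gamma$ conditioned on the set $\Phi^{-1}(Q)$ containing $U$, where $Q$ has level $j$. Then $U_j\sim\gamma$ and $\pi_j(x)=E\,\ell(U,U_j)$. The mean value theorem and the Cauchy--Schwarz inequality give
\[
 |\pi_j(x)-E\,\ell(U,U)|\le CE\big[|U-U_j|e^{(|U|^2+|U_j|^2)/25}\big]\lesssim(E|U-U_j|^2)^{1/2}.
\]
To bound the last term, clip each coordinate at $\pm T$. This changes it by at most $3/T^2$ in mean square. The clipped quantile function is monotone with range of length $2T$, so its squared oscillations over the $2^j$ dyadic intervals sum to at most $4T^2$. Thus $E|U-U_j|^2\lesssim T^{-2}+T^22^{-j}$. Taking $T=2^{j/4}$ gives $|\pi_J(x)-\pi_j(x)|\lesssim2^{-j/4}$, and the first claim in \eqref{Eq:Second} follows.

For fixed $j$, the function $\pi_j$ is bounded, and $\pi_j(x)\to1$ as $\|K(x)\|\to0$ by Scheff\'e's lemma. The analogue of \eqref{Eq:Pi} for the levels $j$ and $0$, together with Condition \ref{Cond:Mix}, gives $E\|h_j-1\|_{L^2}^2\to0$. The second claim follows from the first by letting $n\to\infty$ and then $j\to\infty$.

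\emph{Step 2: lower tail.} Let $\mathbb P$ be the joint law of the field and an independent uniform point $z$, and regard $h_j=h_j(z)$ as a random variable. For $n^{-\kappa/4}\le t\le1/2$, put $j:=J\wedge\lceil16\log_2(1/t)\rceil$. Apply \eqref{Eq:Tail} to the cubes of level $j$, with $2t$ in place of $t$, $r=4$ and $\tau=1/(32d)$. This is allowed for large $n$, because $nt2^{-jd}\ge n^{3\kappa/4}$. We obtain
\[
 \mathbb P(h_j\le2t)\le(4t2^{j/32})^4\lesssim t^2.
\]
If $j<J$, then \eqref{Eq:Second} gives $\mathbb P(|h_J-h_j|>t)\lesssim t^{-2}(t^4+n^{-\kappa})\lesssim t^2$. In either case, $\mathbb P(h_J\le t)\lesssim t^2$.

\emph{Step 3: conclusion.} By Step 2, the variable $X:=h_J^{-1}1\{n^{-\kappa/4}\le h_J<1/2\}$ is bounded in $L^{3/2}(\mathbb P)$. By \eqref{Eq:Second}, $\mathbb P(X>0)\to0$. H\"older's inequality then gives $E\int X\,dz\to0$. By Lemma \ref{Lem:Poly}, $\min h_J\ge n^{-\kappa/4}$ with probability tending to one, and on this event $\int h_J^{-1}dz\le2+\int X\,dz$.
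\end{proof}

\section{Proof of Theorem \ref{Theo:Gen}}

Write $g_w:=|w-w_0|\wedge1$. Since $\eta$ is locally Lipschitz, $|\rho_w-\rho_0|\wedge1\lesssim g_w$. It is therefore enough to bound $g_w$.

\subsection{Contraction with respect to the occupation measure}

\begin{lemma}\label{Lem:Emp}
Assume \eqref{Eq:Prior}. For a large enough constant $C$, let $\Gcal_n$ be the set of $w\in\Bcal_n$ such that
\begin{align}
 \int g_w^2\,d\mu_n&\le C\en^2,\label{Eq:E1}\\
 \int\eta(w-1)\,1\{\eta(w-1)>4\|\rho_0\|_\infty\}\,d\mu_n&\le C\en^2.\label{Eq:E2}
\end{align}
Then $E^{(n)}_{\rho_0}\Pi(\Gcal_n^c|D^{(n)})\to0$.
\end{lemma}

\begin{proof}
We work conditionally on $Z$, and no constant depends on $Z$. If $\|w-w_0\|_\infty\le\en$, then under $\rho_0$ the variable $\log(L_n(\rho_0)/L_n(\rho_w))$ has mean and variance
\[
 n\int\Big(\rho_0\log\frac{\rho_0}{\rho_w}-\rho_0+\rho_w\Big)d\mu_n\qquad\text{and}\qquad n\int\rho_0\log^2\frac{\rho_0}{\rho_w}\,d\mu_n.
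\]
Both are at most $C'n\en^2$, where $C'$ depends only on $\eta$ and $\|w_0\|_\infty$. By the Jensen and Chebyshev inequalities, outside an event of probability $O(1/(n\en^2))$,
\begin{equation}\label{Eq:Denom}
 \int\frac{L_n(\rho_w)}{L_n(\rho_0)}d\Pi(w)\ge e^{-(C_1+C'+1)n\en^2}.
\end{equation}
We set $C_0:=C'+2$.

The tests are likelihood ratio tests, as in \cite{B07}. We apply them to brackets, so that no global condition on $\eta$ is needed. Let $(w_i)$ be an $\en$-net of $\Bcal_n$ with at most $e^{C_2n\en^2}$ elements, and assign each $w\in\Bcal_n$ to the first $w_i$ within distance $\en$. Let $w_i^*(z)$ be the point of $[w_i(z)-\en,w_i(z)+\en]$ nearest to $w_0(z)$. Put $\rho_i:=\eta\circ w_i^*$ and $H_i^2:=\int(\sqrt{\rho_i}-\sqrt{\rho_0})^2d\mu_n$.

If $w$ is assigned to $w_i$, then $|w-w_i^*|\le2\en$, and $\rho_i$ lies pointwise between $\rho_0$ and $\rho_w$. In particular, $(\rho_w-\rho_i)(\sqrt{\rho_0/\rho_i}-1)\le0$. The exponential formula for Poisson processes now gives
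\begin{align*}
 E^{(n)}_{\rho_0}\big[\sqrt{L_n(\rho_i)/L_n(\rho_0)}\,\big|\,Z\big]&=e^{-nH_i^2/2},\\
 E^{(n)}_{\rho_w}\big[\sqrt{L_n(\rho_0)/L_n(\rho_i)}\,\big|\,Z\big]&=\exp\Big\{n\int\Big(\rho_w\big(\sqrt{\rho_0/\rho_i}-1\big)+\frac{\rho_i-\rho_0}2\Big)d\mu_n\Big\}\le e^{-nH_i^2/2}.
\end{align*}
Reject $\rho_0$ if $L_n(\rho_i)\ge L_n(\rho_0)$ for some $i$ with $H_i>M'\en$. The type I error is at most $e^{(C_2-M'^2/2)n\en^2}$. The type II error is at most $e^{-M'^2n\en^2/2}$ at every $w$ assigned to such an index. By \eqref{Eq:Denom} and Fubini's theorem, the expected posterior mass of these $w$ and of $\Bcal_n^c$ is at most
\[
 O(1/(n\en^2))+e^{(C_2-M'^2/2)n\en^2}+e^{(C_1+C'+1-M'^2/2)n\en^2}+e^{-n\en^2}.
\]
This tends to zero if $M'$ is large.

Every remaining $w$ is assigned to an index with $H_i\le M'\en$. Since $\eta'>0$,
\[
 g_w\le2\en+|w_i^*-w_0|\wedge1\le2\en+C|\sqrt{\rho_i}-\sqrt{\rho_0}|,
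\]
which gives \eqref{Eq:E1}. For large $n$ we have $w_i^*\ge w-1$. Hence $\sqrt{\rho_i}-\sqrt{\rho_0}\ge\sqrt{\eta(w-1)}/2$ on the set in \eqref{Eq:E2}, which gives \eqref{Eq:E2}.
\end{proof}

\subsection{Proof of part (i)}

All norms on polynomials of degree at most $k$ are equivalent. Hence there is $j_0=j_0(k,d)$ with the following property. For each such polynomial $P$ and each dyadic cube $Q$ of level $j$, some dyadic $Q'\subseteq Q$ of level $j+j_0$ satisfies $\inf_{Q'}|P|\ge\frac12\sup_Q|P|$. Consequently,
\begin{equation}\label{Eq:Local}
 \sup_Q|w-w_0-P|\le e\qquad\Longrightarrow\qquad\sup_Qg_w\le2\inf_{Q'}g_w+3e.
\end{equation}

The first two bounds in \eqref{Eq:Prior} show that $\Bcal_n$ contains a function within $\en$ of $w_0$. So, for $w\in\Gcal_n$, the difference $w-w_0$ is within $e=(2C_3+1)\en$ of an element of $\Pcal_{2m_n,k}$. Consider the corresponding partition, and let $J$ be as in Proposition \ref{Prop:Hist}.

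The cubes of level above $J-j_0$ have total volume $O(m_nn^{-1+\kappa})=O(\en)$, and $g_w\le1$ on them. For the other cubes, Jensen's inequality gives $|Q'|^2/\mu_n(Q')\le\int_{Q'}h_J^{-1}dz$. Summing \eqref{Eq:Local} over these cubes and using the Cauchy--Schwarz inequality, we get
\[
 \int g_w\,dz\lesssim\en+\sum_Q|Q'|\inf_{Q'}g_w\le\en+\Big(\int g_w^2\,d\mu_n\Big)^{1/2}\Big(\int h_J^{-1}dz\Big)^{1/2}.
\]
By \eqref{Eq:E1} and Proposition \ref{Prop:Hist}, this is $O(\en)$ uniformly over $\Gcal_n$, on an event of probability tending to one.\qed

\subsection{Proof of part (ii)}

Let $p:=1\vee\int\|K(x)\|dx$, and let $f:\R^d\to[0,1]$, which we may again assume to be smooth. Use \eqref{Eq:Interp} with $G(F)=e^{-F}$ and
\[
 u(t,y):=-p^{-1}\log\int e^{-pf(y+\sqrt{1-t}\,y')}d\gamma(y').
\]
Here $\partial_tu+\frac12\Delta u=\frac p2|\nabla u|^2$ and $I_t\le p\int|\nabla u|_x^2\,dx$, so $E\,G(F_t)$ is non-increasing. This gives a vector-valued form of the inequality of \cite{KLS82}:
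\[
 Ee^{-\int_{\Wcal_n}f(Y(x))dx}\le\Big(\int e^{-pf}d\gamma\Big)^{n/p}\le e^{-cn\int fd\gamma},\qquad c:=\frac{1-e^{-p}}p.
\]
Apply it to $f=g_{w_i}^2\circ\Phi$ for each point $w_i$ of the net. By Markov's inequality and a union bound, with probability at least $1-e^{-n\en^2}$,
\[
 c\int g_{w_i}^2\,dz\le\int g_{w_i}^2\,d\mu_n+(C_2+1)\en^2\qquad\text{for all }i.
\]
Since $|g_w-g_{w_i}|\le\en$ when $w$ is assigned to $w_i$, the bound \eqref{Eq:E1} gives $\|g_w\|_{L^2}\lesssim\en$ on $\Gcal_n$. The last sentence of the theorem is immediate.\qed

\section{Proofs of Theorems \ref{Theo:Main} and \ref{Theo:Adapt}}

Throughout this section, $s:=\beta+d/2$, $k:=\lceil s\rceil$, $\en=n^{-\beta/(2\beta+d)}$ and $a_n:=\sqrt n\en$.

\subsection{The sieves and the truncated loss}\label{Sec:Sieve}

We follow the method of \cite{vdVvZ08}. For $R>0$, let
\begin{equation}\label{Eq:Sieve}
 \Bcal_n:=\{w_1+w_2:\|w_1\|_\infty\le\en,\ \|w_2\|_{H^s}\le Ra_n\}.
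\end{equation}
Let $W_*$ be the series \eqref{Eq:Wav} with $L=\infty$, whose RKHS is $H^s$. The embedding in Condition \ref{Cond:GP} means that the covariance of $\Pi_n$ is dominated by that of $CW_*$. Anderson's inequality, the entropy bound in \eqref{Eq:BS} and \cite[Theorem 1.2]{LL99} give
\[
 \Pi_n(\|w\|_\infty\le\en)\ge\Pr(C\|W_*\|_\infty\le\en)\ge e^{-C'\en^{-d/\beta}}=e^{-C'a_n^2}.
\]
A Cameron--Martin shift by $w_{0,n}$ \cite[Corollary 2.6.18]{GN16} then gives $\Pi_n(\|w-w_0\|_\infty\le C\en)\ge e^{-C''a_n^2}$. By Borell's isoperimetric inequality \cite[Theorem 2.6.12]{GN16}, for every $B>0$ there is $R$ such that $\Pi_n(\Bcal_n^c)\le e^{-Ba_n^2}$.

Since $(a_n/\en)^{d/s}=a_n^2$, the bounds \eqref{Eq:BS} show that $\log\Ncal(2\en;\Bcal_n,\|\cdot\|_\infty)\lesssim a_n^2$. They also show that each $w\in\Bcal_n$ is within $O(\en)$ of $\Pcal_{\lceil a_n^2\rceil,k}$. Theorem \ref{Theo:Gen}(i) therefore applies, with a multiple of $\en$ and any $\kappa<\beta/(2\beta+d)$. This proves the rate in $\Delta_1$.

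\emph{The hierarchical prior.} Let $L_\beta:=\lceil\log_2n/(2\beta+d)\rceil$, so that $2^{L_\beta d}\simeq a_n^2$. For $c\in\N$ and $l\le L\le L_\beta+c$, we have
\[
 n^{-l/(2L)}\le2^{(c+1)s}2^{-ls},\qquad\text{while}\qquad n^{-l/(2L_\beta)}\ge2^{-ls}.
\]
Thus, given $L=L_\beta$, the prior satisfies Condition \ref{Cond:GP}, as in Example \ref{Ex:GP}. This level has probability at least $e^{-Ca_n^2}$, which gives the first bound in \eqref{Eq:Prior}.

Given $B$, choose $c$ so that $\Pi(L>L_\beta+c)\le\frac12e^{-Ba_n^2}$. The conditional priors with $L\le L_\beta+c$ satisfy the embedding in Condition \ref{Cond:GP} with a common constant. So, for large $R$, each of them gives $\Bcal_n^c$ mass at most $\frac12e^{-Ba_n^2}$. Hence \eqref{Eq:Prior} holds with the same sets \eqref{Eq:Sieve}. The rest of the proof uses nothing else about the prior, and so covers both theorems.

\emph{The rescaled prior of Remark \ref{Rem:Resc}.} Its RKHS norm is equivalent to $a_n\|\cdot\|_{H^\beta}$, and \cite[Theorem 1.2]{LL99} gives
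\[
 -\log\Pr(\|W\|_\infty\le a_n\en)\lesssim(a_n\en)^{-d/(\beta-d/2)}=a_n^2.
\]
The first argument above then applies with $\|w_2\|_{H^\beta}\le R$ in \eqref{Eq:Sieve}, because $\en^{-d/\beta}=a_n^2$. These sieves are uniformly bounded, so the truncation can be removed.

\subsection{Removing the truncation}

For every constant $T\ge1\vee\|\rho_0\|_\infty$, we have $|\rho-\rho_0|\le T(|\rho-\rho_0|\wedge1)+\rho1\{\rho>T\}$. It therefore suffices to find $T$ such that, with probability tending to one,
\begin{equation}\label{Eq:Large}
 \sup_{w\in\Gcal_n}\int\rho_w1\{\rho_w>T\}\,dz\lesssim\en.
\end{equation}
We use the embeddings $H^s\subset C^{\beta'}$ for $\beta'<\beta$. In particular, $\|w\|_\infty\lesssim a_n$ on $\Bcal_n$.

\emph{Case (a).} Let $\sigma:=\sqrt\eta$ have Lipschitz constant $\Lambda$ on $[0,\infty)$. Put
\[
 t_0:=\max\{1,\sigma(0),8\Lambda,2\|\sqrt{\rho_0}\|_\infty\},\qquad T:=4t_0^2,
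\]
and fix $\zeta>0$ with $2\zeta<\beta/(2\beta+d)$. Let $w\in\Gcal_n$, and let $t\in\{t_0,2t_0,4t_0,\dots\}$ be such that $\{\sigma(w)>2t\}$ is non-empty. There are then $0\le u_1<u_2\le\|w\|_\infty$ with $\sigma(u_1)=t$ and $\sigma(u_2)=2t$. They satisfy $u_2-u_1\ge t/\Lambda\ge8$. In particular $t\lesssim a_n$, so there are $O(\log n)$ such values of $t$.

By \eqref{Eq:BS} and $s/d>1/2$, there is $P\in\Pcal_{m,k}$, with $m\lesssim a_n^2/t^2$, that is within $t/(8\Lambda)$ of $w-(u_1+u_2)/2$. On each cube, write $P$ in the coordinates that map the cube to $[0,1)^d$. Round the coefficients to multiples of $1/\binom{k+d}{d}$. This changes $P$ by at most $1\le t/(8\Lambda)$, so the total error is at most $(u_2-u_1)/4$. Hence
\[
 \{\sigma(w)>2t\}\subseteq\{P>0\}\subseteq\{w-1>u_1\}=\{\sigma(w-1)>t\}.
\]
The rounded coefficients are $O(\sqrt n)$. Therefore the sets $\{P>0\}\cap Q$ with $|Q|\ge1/n$ all belong to one deterministic family of polynomial size, which depends on neither $w$ nor $t$. On the event of Lemma \ref{Lem:Poly} for this family, each piece $A=\{P>0\}\cap Q$ satisfies $|A|\le n^\zeta\mu_n(A)+n^{-1+2\zeta}$. This bound is trivial when $|Q|<1/n$. Summing over the $m$ cubes gives
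\[
 |\{\sigma(w)>2t\}|\le n^\zeta\mu_n(\sigma(w-1)>t)+Cn^{2\zeta}\en^2/t^2.
\]
Multiply by $16t^2$ and sum over $t$. By \eqref{Eq:E2},
\[
 \int\rho_w1\{\rho_w>T\}\,dz\lesssim n^\zeta\int\eta(w-1)1\{\sigma(w-1)>t_0\}\,d\mu_n+n^{2\zeta}\en^2\log n\lesssim n^{2\zeta}\en^2\log n.
\]
This is $o(\en)$, which proves \eqref{Eq:Large}.

\emph{Case (b).} We have $a_n\en^{2\beta/d}=n^{1/2-\beta/d}$, a negative power of $n$. We can therefore choose $\beta'<\beta$, $\zeta>0$ and $j=j_n$ such that $2^{-jd}\simeq n^{2\zeta}\en^2$ and $a_n2^{-j\beta'}\to0$. Recall that $w_0$ is within $O(\en)$ of $\Bcal_n$. By Taylor's theorem, for $w\in\Bcal_n$, the difference $w-w_0$ is uniformly within $o(1)$ of a polynomial of degree at most $k$ on each cube of level $j$.

By Lemma \ref{Lem:Poly}, with probability tending to one, every cube $Q'$ of level $j+j_0$ has $\mu_n(Q')\gtrsim n^\zeta\en^2$. Then \eqref{Eq:E1} gives $\inf_{Q'}g_w^2\lesssim n^{-\zeta}$. By \eqref{Eq:Local}, $\|w-w_0\|_\infty\to0$ uniformly over $\Gcal_n$. So the integral in \eqref{Eq:Large} vanishes for large $T$.

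\emph{Case (c).} The assumptions imply $d^2/(4\beta+2d)<\beta\wedge1$. For $\beta\le1$ this is the stated bound on $\beta$, and for $\beta>1$ it follows from $d\le3$. Since $a_n=n^{d/(4\beta+2d)}$, we can choose $\beta'<\beta\wedge1$, $\kappa>0$ and $j=j_n$ such that $2^{jd}\simeq n^{1-\kappa}$ and $a_n2^{-j\beta'}\to0$. For large $n$, every $w\in\Bcal_n$ then oscillates by at most $1$ on each cube $Q$ of level $j$.

Let $0<\zeta<(\kappa/2)\wedge(\beta/(2\beta+d))$ and $T:=1\vee4e^2\|\rho_0\|_\infty$. If $Q$ meets $\{e^w>T\}$, then $e^{w-1}>4\|\rho_0\|_\infty$ on $Q$. On the event of Lemma \ref{Lem:Poly} for the cubes of level $j$,
\[
 \int_Qe^wdz\le e^2|Q|\inf_Qe^{w-1}\le e^2n^\zeta\int_Qe^{w-1}d\mu_n.
\]
Summing over these cubes and using \eqref{Eq:E2} bounds the integral in \eqref{Eq:Large} by $Cn^\zeta\en^2=o(\en)$.\qed

\section{Proofs for Section \ref{Sec:Limits}}

Let $b\ge0$ be a non-zero smooth function with compact support in $(0,1)^d$.

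\subsection{Proof of Proposition \ref{Prop:Lower}}

Let $m:=\lceil n^{1/(2\beta+d)}\rceil$ and
\[
 \rho_\omega(z):=1+cm^{-\beta}\sum_{i\in\{0,\dots,m-1\}^d}\omega_i\,b(mz-i),\qquad\omega_i\in\{0,1\}.
\]
For small $c$, all these functions lie in the stated class. Suppose that $\omega$ and $\omega'$ differ in one coordinate. Since $E\mu_n$ is Lebesgue measure, the Kullback--Leibler divergence between the two laws of the data is
\[
 n\int\Big(\rho_\omega\log\frac{\rho_\omega}{\rho_{\omega'}}-\rho_\omega+\rho_{\omega'}\Big)dz\le n\|\rho_\omega-\rho_{\omega'}\|_{L^2}^2\le c^2\|b\|_{L^2}^2.
\]
This is at most $1/2$ for small $c$. Assouad's lemma gives a risk of order at least $m^d\cdot m^{-\beta-d}\simeq\en$.\qed

\subsection{Proof of Theorem \ref{Theo:Erg}}

\emph{The field.} We choose below integers $1=p_1<p_2<\cdots$ such that $p_{k+1}$ is a multiple of $p_k$ and $p_{k+1}\ge4p_k$. Let the components of $Y$ be independent, each with covariance
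\[
 K_1(x):=\prod_{i=1}^D\prod_{j\ge1}\cos(2\pi x_i/p_j).
\]
The spectral measure is the law of $(2\pi\sum_j\xi_{ij}/p_j)_{i\le D}$, where the $\xi_{ij}$ are independent random signs. It has no atoms, because distinct sign sequences give distinct sums. By Wiener's lemma, $K_1(x)\to0$ along a set of density one. Finite-dimensional marginals of $Y$ therefore become independent of their translates along such a set, and $Y$ is ergodic.

The spectral measure is supported in $[-3\pi,3\pi]^D$. Hence the paths are smooth, and Sobolev's inequality gives $E\sup_{[0,1]^D}|Y_1|\le C$, with $C$ independent of $(p_j)$. With $T_k:=kp_k^D$, it follows that
\begin{equation}\label{Eq:Sup}
 \Pr\Big(\sup_{[0,p_k]^D}Y_1>T_k\Big)\le C/k.
\end{equation}
Given $p_k$, we make the following choices in turn:
\begin{itemize}
\item a non-zero smooth $b_k\ge0$, supported in $\{z_1>\phi(T_k+1)\}$, with $\|b_k\|_{C^k}\le2^{-k}$;
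\item an integer $n_k\ge(2p_k)^D$ with $2r_{n_k}<\|b_k\|_{L^1}$;
\item an admissible $p_{k+1}$ with $p_{k+1}^2\ge kn_k^{1+2/D}$.
\end{itemize}

\emph{The field almost avoids the support of $b_k$.} For $x\in\Wcal_{n_k}$, let $x'\in[0,p_k)^D$ be congruent to $x$ modulo $p_k\Z^D$. The factors with $j\le k$ in $K_1(x-x')$ equal one. Hence
\[
 E(Y_1(x)-Y_1(x'))^2=2(1-K_1(x-x'))\le\sum_{i\le D}\sum_{j>k}\frac{4\pi^2|x_i-x_i'|^2}{p_j^2}\lesssim\frac1{kn_k}.
\]
Outside the event in \eqref{Eq:Sup}, $b_k(Z(x))>0$ implies $|Y_1(x)-Y_1(x')|>1$. By Chebyshev's inequality,
\begin{equation}\label{Eq:TV}
 E\Big[1\wedge\int_{\Wcal_{n_k}}b_k(Z(x))dx\Big]\le C/k.
\end{equation}

\emph{Conclusion.} For $\omega\in\{0,1\}^{\N}$, let $\rho_\omega:=1+\sum_k\omega_kb_k$. This function is smooth and takes values in $[1,2]$. Changing $\omega_k$ from $0$ to $1$ adds to $N$ a conditionally independent Poisson process of intensity $b_k(Z(x))$. By \eqref{Eq:TV}, this changes the law of $D^{(n_k)}$ by at most $C/k$ in total variation. It also moves $\rho_\omega$ by more than $2r_{n_k}$ in $L^1$.

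Let $\hat\rho_n$ be any randomised estimator, for instance a draw from the posterior. Let $e_k(\omega)$ be the probability under $\rho_\omega$ that $\|\hat\rho_{n_k}-\rho_\omega\|_{L^1}>r_{n_k}$. If $\omega$ and $\omega'$ differ only at $k$, then $e_k(\omega)+e_k(\omega')\ge1-C/k$. Average over uniformly distributed $\omega$ and apply Fatou's lemma. This shows that $\limsup_ke_k(\omega)$ has mean at least $1/2$, so it is at least $1/2$ for some $\omega$.\qed

\subsection{Proof of Proposition \ref{Prop:Exp}}

The bound on $\beta$ is equivalent to $\beta/d<d/(4\beta+2d)$. So there is $\theta>1/d$ with $\theta\beta<d/(4\beta+2d)$. Put $\ell:=n^{-\theta}$ and $A_n:=[1-\ell,1]^d$.

If $Z(x)\in A_n$, then the smooth unit-variance field $d^{-1/2}\sum_iY_i$ is at least
\[
 \sqrt d\,\phi^{-1}(1-\ell)=\sqrt{(2+o(1))\theta d\log n}
\]
at $x$. Apply the Gaussian concentration inequality for suprema on each of $O(n)$ unit cubes covering $\Wcal_n$. It shows that $Z$ visits $A_n$ with probability at most $n^{1-\theta d+o(1)}\to0$.

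Let $\chi_n(z):=\ell^\beta b\big(((1,\dots,1)-z)/\ell\big)$. This function is supported in $A_n$, and $\|\chi_n\|_{H^{\beta+d/2}}\lesssim1$. With $a_n=\sqrt n\en$ and independent standard normal $g_1,g_2$, let $\Pi_n$ be the law of
\[
 W:=g_1(a_n^{-1}+\chi_n)+g_2\chi_n.
\]
The embedding in Condition \ref{Cond:GP} is clear. The function $w_0\equiv1$ corresponds to $g_1=-g_2=a_n$, so its squared RKHS norm is $2a_n^2$. Thus Condition \ref{Cond:GP} holds.

Outside $A_n$ we have $W=g_1/a_n$. The rate in $\Delta_1$ from Theorem \ref{Theo:Main} therefore forces $g_1/a_n\to1$ in posterior probability. When $Z$ avoids $A_n$, the likelihood does not involve $g_2$, which remains standard normal under the posterior. So, with posterior probability tending to one, $W\gtrsim a_n\ell^\beta$ on a set of volume of order $\ell^d$. Since $a_n\ell^\beta$ is a positive power of $n$, we conclude that $\int e^Wdz\to\infty$.\qed

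\end{document}
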